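\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\Lb}{\underline L}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}

\title{Naked singularities in the Einstein--Euler system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Had\v zi\'c and Jang proved, confirming a prediction of Ori and Piran, that the radially symmetric Einstein--Euler system with small sound speed has asymptotically flat solutions which form a naked singularity. We give a short, self-contained proof of this theorem and of the existence of the underlying real-analytic self-similar spacetime.

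The independent variable is the Mach number of the similarity lines, so the sonic point and the Cauchy horizon lie at known positions. One connectedness argument in the central density selects the profile, and one contraction lemma makes it analytic at the centre and at the sonic point. The asymptotically flat end is obtained by solving two transport equations backwards from the Cauchy horizon.
\end{abstract}

\tableofcontents

\section{Introduction}

A relativistic self-gravitating perfect fluid consists of a four-dimensional spacetime $(\M,g)$, a density $\rho>0$, a pressure $p$, and a future-directed unit timelike vector field $U$. They obey the Einstein--Euler system
\begin{equation}\label{E:EE}
\mathrm{Ric}-\tfrac12\mathcal R g=T,\qquad \operatorname{div}T=0,\qquad T_{\alpha\beta}=(\rho+p)U_\alpha U_\beta+p\,g_{\alpha\beta}.
\end{equation}
Throughout, the equation of state is $p=\e\rho$, and $c:=\sqrt\e$ is the speed of sound. A solution is \emph{self-similar} if it admits a vector field $K$ with $\mathcal L_Kg=2g$.

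Self-similar solutions are a source of naked singularities, the objects that weak cosmic censorship~\cite{Pe} declares to be exceptional. We use the definition of Rodnianski and Shlapentokh-Rothman~\cite[Definition 1.1]{RS}. A spacetime contains a \emph{naked singularity} if it is the maximal globally hyperbolic development of regular, complete data and its future null infinity is incomplete. Incompleteness means the following. There is an asymptotically flat outgoing null hypersurface $\HH$, with geodesic generator $L'$, and a sequence of points going to infinity along $\HH$, such that the ingoing null geodesics leaving these points with tangent $\Lb'$, $g(L',\Lb')=-2$, have uniformly bounded affine length. As in~\cite{Ch94,GHJ}, the data are posed on a light cone with a regular vertex.

For dust ($\e=0$), naked singularities were constructed by Christodoulou~\cite{Ch84}. For small $\e>0$, Ori and Piran~\cite{OP} computed relativistic versions of the Newtonian collapse of Larson~\cite{La} and Penston~\cite{Pen}, and found that the singularity is visible from far away. Guo, Had\v zi\'c and Jang~\cite{GHJ} made this rigorous, building on their Newtonian work~\cite{GHJN}. We reprove their two main theorems.

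\begin{theorem}[The self-similar spacetime]\label{T:SS}
For every sufficiently small $\e>0$, the system \eqref{E:EE} has a radially symmetric, self-similar, real-analytic solution with a regular centre. Its scalar curvature blows up at the scaling origin $\OO$, and an outgoing null geodesic runs from $\OO$ to infinity.
\end{theorem}

\begin{theorem}[Naked singularities]\label{T:NS}
For every sufficiently small $\e>0$, the system \eqref{E:EE} has a smooth, radially symmetric, asymptotically flat solution that forms a naked singularity in the sense of~\cite[Definition 1.1]{RS}.

The data are smooth on a complete outgoing light cone, along which $\rho=O(r^{-4})$ and the Hawking mass has a finite limit. Near $\OO$ the solution is that of Theorem~\ref{T:SS}. It extends smoothly to a Cauchy horizon whose generators run from $\OO$ to $r=\infty$.
\end{theorem}

Naked singularities are also known for the Einstein-scalar field system~\cite{Ch94} and in vacuum~\cite{RS}. Further Newtonian profiles were constructed by Sandine~\cite{Sa}. The Newtonian Larson--Penston solution is radially stable~\cite{GHJS}, while the relativistic one is unstable to rough non-symmetric gravitational perturbations~\cite{LLZ}. The physics literature is reviewed in~\cite{CP}. We know of no proof of Theorems~\ref{T:SS} and~\ref{T:NS} other than that of~\cite{GHJ}.

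No result of~\cite{GHJ} or~\cite{GHJN} is used below. We need only elementary ODE theory, the curvature of a warped product, and one textbook fact on domains of dependence, stated in Section~\ref{SS:NAKED}. The paper~\cite{GHJ} also describes the maximal self-similar extension beyond the Cauchy horizon and the non-radial null geodesics. The two theorems do not require these results, and we do not reprove them. Our profile is of Larson--Penston type, but we do not address its uniqueness. Section~\ref{S:METHOD} explains the argument and the origin of the ideas that it borrows.

\section{Methodology and outline}\label{S:METHOD}

\subsection{Formulation (Section~\ref{S:FORM})}

Our similarity variable $z$ is the speed of the scaling orbits relative to the fluid, divided by $c$. The unknowns are a rescaled density $D(z)$ and the ratio $W(z)=2m/(r^3\rho)$, where $r$ is the area radius and $m$ the Hawking mass. Put
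\begin{equation}\label{E:QL}
q:=\frac{2z^2(D-W)}{1-z^2},\qquad \La:=1+\e-2W+(1-\e)q,\qquad \dot{(\ )}:=z\La\frac d{dz}.
\end{equation}
The self-similar equations are
\begin{equation}\label{E:ODE}
\dot D=-(1-\e)qD,\qquad \dot W=(W+\e)(1-3W)+(1+\e)qW .
\end{equation}
The centre is $z=0$ and the sonic point is $z=1$. The constants $D=W=\frac13$ form the Friedmann solution. To recover the spacetime, set
\begin{equation}\label{E:VE}
\xi:=\frac1z,\qquad v:=z(1-W),\qquad E:=z^2D,\qquad \Delta:=(W+\e)^2-\e v^2+4\e EW.
\end{equation}
In the coordinates $(r,\xi)$, with $\gamma$ the round metric on $\mathbb S^2$, define
\begin{equation}\label{E:ANSATZ}
\begin{gathered}
U=-\frac c{\sqrt\Delta}\Big(v\,\pa_r+\frac\La r\pa_\xi\Big),\qquad
N=\frac1{\sqrt\Delta}\Big((W+\e)\pa_r-\frac{\xi\La}r\pa_\xi\Big),\\
g^{-1}=-U\otimes U+N\otimes N+r^{-2}\gamma^{-1},\qquad \rho=\frac{4\e E}{r^2\Delta}.
\end{gathered}
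\end{equation}

The unknowns $D,W$ are those of~\cite{GHJ}, and \eqref{E:ODE} is the comoving system of that paper, closed by the equation $\dot z=z\La$. The relative speed of the scaling orbits is a classical variable~\cite{CT}, and autonomous formulations appear in~\cite{FH,GNU}.

\subsection{The sonic point and the centre (Sections~\ref{S:SONIC} and~\ref{S:SHOOT})}

In the unknowns $(W,\La)$, both $z=0$ and $z=1$ can be treated by a lemma of Briot--Bouquet type. This replaces the estimates on Taylor coefficients in~\cite{GHJ}. At a regular sonic point, $\La(1)$ solves a quadratic equation. For each value $W(1)$ in
\[
I:=[\tfrac13,\tfrac7{15}],
\]
the larger root gives an analytic solution, which we call of \emph{LP type} (Definition~\ref{D:LP}).

\begin{theorem}[Connection to the centre]\label{T:IN}
For all small $\e\ge0$, the system \eqref{E:ODE} has a solution on $[0,1]$ that is analytic in $z^2$, has $W(0)=\frac13$, and is of LP type at $z=1$. On $[0,1]$ it satisfies $W\in I$, $D\ge W$ and $\La\ge\frac1{15}$.
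\end{theorem}

We shoot outwards from the centre, with parameter $D(0)$. Large values cross the surface $zD=W$ before the sonic point. Values near $\frac13$ fall below $\La=\frac12$ close to it. Both behaviours are open, and a solution with neither is of LP type.

Shooting in the central density is Hunter's numerical method~\cite{Hu}. That the Larson--Penston solution lies at the edge of a band of central densities was observed numerically in~\cite{WS,OP}. The surface $zD=W$, the threshold $W=\frac12$ and the invariant region $D>W>\frac13$ have counterparts in~\cite{GHJN,GHJ}. Those papers shoot inwards from the sonic point, and then need an intersection argument to obtain regularity at the centre. Here that regularity holds from the start.

\subsection{The far field and the null geodesic (Sections~\ref{S:FAR} and~\ref{S:CAUSAL})}

\begin{theorem}[Continuation through $z=\infty$]\label{T:OUT}
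There are $\xi_0,C>0$ with the following property. For all small $\e\ge0$, every solution of LP type exists for all $z\ge1$, and $(v,E)$ extends analytically to $-\xi_0\le\xi\le1$. On this interval $|v|\le C$, and $W,\La,E$ lie in $[C^{-1},C]$.
\end{theorem}

Only the case $\e=0$ needs estimates; the rest is continuity. In our variables the future light cone of $\OO$ is exactly $\xi=-\sqrt\e$. Since $\xi_0$ does not depend on $\e$, this cone lies in the spacetime, and no maximal extension is needed. The insight that the Newtonian flow continues past the collapse time, and that this makes the singularity naked, is due to Ori and Piran~\cite{OP}.

\subsection{Asymptotic flattening (Section~\ref{S:FLAT})}

As in~\cite{Ch94,GHJ}, we alter the self-similar solution far from $\OO$, and as in~\cite{GHJ} we diagonalise the Euler equations. We work in Bondi coordinates~\cite{BBM}, where the metric is found by integration in $r$. We prescribe the fluid on the Cauchy horizon and solve backwards. In the variable $\log r$ this is a local existence problem with bounded coefficients and no corner.

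\section{The radially symmetric Einstein--Euler system}\label{S:FORM}

\subsection{General identities}

Write $g=\bar g+r^2\gamma$. The indices $a,b$ and the symbols $\nabla,\Box,\operatorname{tr}$ refer to the two-dimensional metric $\bar g$. The Hawking mass is defined by $\mu:=1-2m/r=\bar g(\nabla r,\nabla r)$. The Einstein tensor $G$ has no mixed components, and its angular part is a multiple of $\gamma$. Its radial part is given by the first formula below, and the second formula follows by differentiating $m$:
\begin{equation}\label{E:G}
G_{ab}=-\frac2r\nabla_a\nabla_br+\Big(\frac2r\Box r-\frac{2m}{r^3}\Big)\bar g_{ab},\qquad
\nabla_am=\frac{r^2}2\big(G_{ab}-\bar g_{ab}\operatorname{tr}G\big)\nabla^br .
\end{equation}
Let $N$ be a radial unit vector field orthogonal to $U$, and write $\nabla_UU=\alpha N$, $\nabla_NU=\beta N$. With $\ell:=(1+\e)^{-1}\log\rho$, the Euler equations are
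\begin{equation}\label{E:EULER}
U\ell+\beta+\frac{2\,Ur}r=0,\qquad \e N\ell+\alpha=0 .
\end{equation}
If they hold, then $S:=G-T$ is divergence free. Writing its angular part as $S_\perp r^2\gamma$, this says
\begin{equation}\label{E:BIANCHI}
\nabla^a(r^2S_{ab})=2rS_\perp\nabla_br .
\end{equation}

\subsection{The self-similar reduction}

\begin{proposition}\label{P:RED}
Let $(D,W)$ solve \eqref{E:ODE} for $0<z<1$, with $D,\La,\Delta>0$ and $0<W<1$. Then \eqref{E:ANSATZ} solves \eqref{E:EE}.
\end{proposition}

\begin{proof}
Put $h:=1-3W+q$, so that $\La=h+W+\e-\e q$. From \eqref{E:ODE},
\begin{equation}\label{E:THREE}
\begin{aligned}
\dot W&=h(W+\e)-\e(1-W)q,\\
\dot v&=hv+z(W+\e)(2W-q),\\
(EW)\dot{}&=2hEW+E(W+\e)(1-W).
\end{aligned}
\end{equation}
Therefore
\[
\dot\Delta-2h\Delta=2\e(W+\e)(1-W)\big[2z^2(D-W)-(1-z^2)q\big]=0 .
\]
We have $U=U_0/A$, $N=N_0/B$ and $\rho=4D/A^2$, where
\[
U_0=z\La\pa_z+(W-1)r\pa_r,\qquad N_0=z\La\pa_z+(W+\e)r\pa_r,\qquad B=r\sqrt\Delta,\qquad A=\frac B{cz}.
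\]
The fields $U_0$ and $N_0$ commute, so $\alpha=N\log A$ and $\beta=U\log B$. Using $\dot\Delta=2h\Delta$ and $U_0=N_0-(1+\e)r\pa_r$, we find
\[
N_0\log A=\e q,\qquad U_0\log B=q-2W,\qquad N_0\ell=-q,\qquad U_0\ell=2-q .
\]
These identities give \eqref{E:EULER}.

Next, $Ur=-cv/\sqrt\Delta$ and $Nr=(W+\e)/\sqrt\Delta$. The second line of \eqref{E:THREE} gives $N(Ur)=\beta\,Nr$, which by \eqref{E:G} means $G(U,N)=0$. The definition of $\Delta$ gives $2m=r^3\rho W$. Hence
\[
N_0(2m)=r^3\rho(W+\e)=r^2\rho\,N_0r,\qquad U_0(2m)=\e r^3\rho(1-W)=-r^2p\,U_0r .
\]
On the other hand, \eqref{E:G} gives $N(2m)=r^2G(U,U)Nr$ and $U(2m)=-r^2G(N,N)Ur$. Since $Ur$ and $Nr$ do not vanish, $G(U,U)=\rho$ and $G(N,N)=p$. Thus $S_{ab}=0$, and $S_\perp=0$ by \eqref{E:BIANCHI}.
\end{proof}

\section{Local analysis at the centre and at the sonic point}\label{S:SONIC}

\subsection{Regular singular points}

\begin{lemma}\label{L:BB}
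Let $F_1,F_2$ be real-analytic near $(0,X_0,Y_0)\in\mathbb R^3$, with $F_2=0$ and $\pa_YF_2<0$ at that point. Then the system
\[
\frac{dX}{d\zeta}=F_1(\zeta,X,Y),\qquad \zeta\frac{dY}{d\zeta}=F_2(\zeta,X,Y)
\]
has a solution that is analytic near $\zeta=0$ and equals $(X_0,Y_0)$ there. Any solution for small $\zeta>0$ that tends to $(X_0,Y_0)$ as $\zeta\to0$ coincides with it. If $F_1,F_2,X_0,Y_0$ depend analytically on parameters, the solution depends continuously on them, on a locally uniform neighbourhood of $\zeta=0$.
\end{lemma}

\begin{proof}
Translate so that $X_0=Y_0=0$. Put $\nu=-\pa_YF_2(0)$ and $F_3=F_2+\nu Y$, so that $F_3$ and $\pa_YF_3$ vanish at the origin. The second equation becomes $(\zeta^\nu Y)'=\zeta^{\nu-1}F_3$. Thus the solutions that tend to zero are the fixed points of
\[
(X,Y)\longmapsto\Big(\zeta\int_0^1F_1\,d\sigma,\ \int_0^1\sigma^{\nu-1}F_3\,d\sigma\Big),
\]
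where $F_1,F_3$ are evaluated at $(\sigma\zeta,X(\sigma\zeta),Y(\sigma\zeta))$.

Choose $M$ large and then $\eta$ small, so that $|\pa_XF_3|\le\nu M/4$ and $|\pa_YF_3|\le\nu/4$ for complex arguments with $|\zeta|,M|X|,|Y|\le\eta$. Use the norm $M\sup|X|+\sup|Y|$ over $|\zeta|\le\zeta_0$. On the ball of radius $\eta$, the second component of the map has Lipschitz constant at most $\frac14$, and the first has Lipschitz constant $O(\zeta_0)$. The image of zero has norm $O(\zeta_0)$. So for all small $\zeta_0$ the map is a contraction of this ball.

This holds both for bounded holomorphic functions on the disc and for continuous functions on $[0,\zeta_0]$. The first setting gives existence and the second gives uniqueness. All choices are locally uniform in the parameters, which gives continuous dependence.
\end{proof}

At the centre, take $\zeta=z^2$ and $(X,Y)=(D,W)$. Then \eqref{E:ODE} reads
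\[
\frac{dD}{d\zeta}=-\frac{(1-\e)D(D-W)}{(1-\zeta)\La},\qquad
\zeta\frac{dW}{d\zeta}=\frac{(W+\e)(1-3W)+(1+\e)qW}{2\La}.
\]
At $\zeta=0$, $W=\frac13$, the last expression vanishes and has $W$-derivative $-\frac32$. So for each $D_0\ge\frac13$ there is a unique \emph{central solution} with $(D,W)(0)=(D_0,\frac13)$. It is analytic in $z^2$ and continuous in $D_0$.

\subsection{Solutions of LP type}

For $z\neq0,1$ we may use $(W,\La)$ as unknowns. Indeed $q$ is an affine function of $(W,\La)$, and $2z^2D=2z^2W+(1-z^2)q$. Differentiating the definition of $q$ gives $(1-z^2)\dot q=2q\La+2z^2(\dot D-\dot W)$. Hence the equation for $D$ is equivalent to
\begin{equation}\label{E:LA}
(1-z^2)\dot\La=P(z,W,\La):=(1-\e)q\big[2\La-(1-\e)\big(2z^2W+(1-z^2)q\big)\big]-2(1-\e z^2)\dot W,
\end{equation}
with $\dot W$ given by \eqref{E:ODE}. The polynomial $P$ is quadratic in $\La$, and its coefficients are analytic in $\e$. At $\e=0$ we have $q=\La+2W-1$ and
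\begin{equation}\label{E:NEWT}
\dot W=W(\La-W),\qquad P=2(\La-W)(\La+W-1)+(1-z^2)(1-\La)(\La+2W-1).
\end{equation}
In particular, at $\e=0$,
\begin{equation}\label{E:HALF}
P(z,W,\tfrac12)=-2(W-\tfrac12)^2+(1-z^2)(W-\tfrac14).
\end{equation}
Since $\frac12\notin I$, there is $\kappa\in(0,1)$ such that, for all small $\e\geq0$,
\begin{equation}\label{E:SIGN}
P(z,W,\tfrac12)<0\qquad\text{for } W\in I,\quad 1-\kappa\le z\le1 .
\end{equation}
Thus for $W\in I$ the quadratic $P(1,W,\cdot)$, whose leading coefficient is positive, has simple roots $\La_-(W)<\frac12<\La_+(W)$. They are analytic in $(W,\e)$, and $\La_+=1-W$ at $\e=0$.

Now take $\zeta=1-z$ and $(X,Y)=(W,\La)$. The equation for $W$ is regular at $z=1$, and
\[
\zeta\frac{d\La}{d\zeta}=-\frac{P}{z(1+z)\La}.
\]
Since $\pa_\La P>0$ at the larger root, Lemma~\ref{L:BB} applies there.

\begin{definition}[LP type]\label{D:LP}
For $W_*\in I$, the \emph{solution of LP type} is the solution that is analytic near $z=1$ and has $(W,\La)(1)=(W_*,\La_+(W_*))$.
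\end{definition}

It depends continuously on $(W_*,\e)$. Its density $D$ is analytic, with $D(1)=W_*$. At $\e=0$ the two roots give the Larson--Penston and the Hunter expansions of~\cite{GHJN}.

\section{Shooting from the centre}\label{S:SHOOT}

For $D_0\ge\frac13$, let $z_1=z_1(D_0)\in(0,1]$ be the largest number such that the central solution exists on $[0,z_1)$ with $\La>0$ and $zD<W$.

\begin{lemma}[A priori bounds]\label{L:BOX}
For small $\e\ge0$, every central solution satisfies on $[0,z_1)$
\begin{equation}\label{E:BOX}
\frac13\le W<\frac{6+z}{15},\qquad 0\le q\le\frac{2zW}{1+z},\qquad \La\ge\frac1{15}.
\end{equation}
If $z_1<1$, the solution continues past $z_1$, and $zD-W$ changes sign there.
\end{lemma}

\begin{proof}
For $0<z<1$, the inequality $zD\le W$ is equivalent to $q\le2zW/(1+z)$, and equality holds in both together. The Friedmann solution satisfies \eqref{E:BOX}, so let $D_0>\frac13$. Then $q>0$ for small $z>0$.

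Suppose $q>0$ on $(0,z')$. There $W$ is strictly increasing wherever $0<W\le\frac13$. Since $W(0)=\frac13$, this forces $W>\frac13$ on $(0,z')$. If $q(z')=0$, then $D(z')=W(z')$, and this value is not $\frac13$, by uniqueness. So $(D-W)\dot{}=(W+\e)(3W-1)>0$ at $z'$, which is impossible at a first zero. Hence $q>0$ and $W>\frac13$ on $(0,z_1)$.

Consider the compact set where $0\le z\le1$, $15W=6+z$ and $0\le q\le 2zW/(1+z)$. On it, at $\e=0$,
\[
\dot W-\frac{\dot z}{15}=W(1-3W)+\frac{2q}5-\frac{z(1-2W)}{15}\le-\frac{W(1-z)^2}{5(1+z)}-\frac{z(1-2W)}{15}<0 .
\]
The left-hand side is a polynomial in $(z,W,q,\e)$, so it remains negative for small $\e$. Therefore $W$ cannot reach $(6+z)/15$. It follows that $\La\ge1-2W\ge\frac1{15}$.

If $z_1<1$, these bounds allow us to continue the solution past $z_1$, and so $zD=W$ at $z_1$. At that point $q<W$ and $W\in I$. Hence
\[
\Big(\log\frac{zD}W\Big)^{\textstyle\cdot}=(1+\e)(W-q)+\e\Big(4-W-\frac1W\Big)>0 .\qedhere
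\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:IN}]
On the surface $zD=W$ we have $q=2zW/(1+z)$. For $z=1$, $\e=0$ and $W\in I$ this gives $\La=1-W\ge\frac8{15}$. After decreasing $\kappa$ and $\e$, we may therefore assume that
\begin{equation}\label{E:EXIT}
\La>\tfrac12\qquad\text{whenever } zD=W,\quad W\in I,\quad 1-\kappa\le z<1 .
\end{equation}

\emph{Step 1. Selection of $D_0$.} Define two subsets of $[\frac13,\infty)$:
\[
\mathcal A=\{D_0:\ z_1<1\},\qquad
\mathcal B=\{D_0:\ \La(z)<\tfrac12\text{ for some $z$ with } 1-\kappa<z<z_1\}.
\]
Both are relatively open, by continuous dependence and the last claim of Lemma~\ref{L:BOX}. They are disjoint. Indeed, for $D_0\in\mathcal B$, the sign condition \eqref{E:SIGN} keeps $\La$ below $\frac12$ up to $z_1$, and then \eqref{E:EXIT} excludes $z_1<1$.

The Friedmann solution has $z_1=1$ and $\La=\frac13+\e$, so $\frac13\in\mathcal B$. If $D_0\notin\mathcal A$, then \eqref{E:BOX} holds on $[0,1)$ and gives
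\[
-\frac{d\log D}{dz}=\frac{(1-\e)q}{z\La}\le\frac{2W}\La\le14 .
\]
Since $zD<W<1$, letting $z\to1$ gives $D_0\le e^{14}$. Thus $\mathcal A$ is not empty either. By connectedness, there is a $D_0>\frac13$ in neither set.

\emph{Step 2. The selected solution is of LP type.} It exists on $[0,1)$ and satisfies \eqref{E:BOX}. On $(1-\kappa,1)$, $\La$ is bounded and at least $\frac12$. So $dW/dz$ is bounded there, and $W\to W_*\in I$ as $z\to1$. With $\sigma=-\log(1-z)$, equation \eqref{E:LA} becomes
\[
\frac{d\La}{d\sigma}=\frac{P(1,W_*,\La)}{2\La}+o(1),\qquad \sigma\to\infty .
\]
For $\La\ge\frac12$ the main term has the sign of $\La-\La_+(W_*)$. Fix $\eta>0$. If $|\La-\La_+(W_*)|\ge\eta$ at a sufficiently large $\sigma$, then this distance grows from then on at a rate bounded below. This is impossible for a bounded function. Hence $\La\to\La_+(W_*)$. By the uniqueness part of Lemma~\ref{L:BB}, the solution is of LP type.
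\end{proof}

\section{The far field and the analytic extension}\label{S:FAR}

We first rewrite \eqref{E:ODE} for $(v,E)$ as functions of $\xi$. Put
\[
W=1-\xi v,\qquad k:=\frac{2(W-E)}{1-\xi^2}.
\]
Then $q=2W+\xi^2k$ and $\La=1+\e-2\e W+(1-\e)\xi^2k$. We use the second line of \eqref{E:THREE} and the identity $\dot E=(2\La-(1-\e)q)E$. A factor $\xi$ cancels in both, leaving
\begin{equation}\label{E:XI}
-\La\frac{dv}{d\xi}=v^2+(1-\e-2W)k,\qquad
-\La\frac{dE}{d\xi}=\big(2(1+\e)v+(1-\e)\xi k\big)E .
\end{equation}
This system is analytic and nonsingular wherever $|\xi|<1$ and $\La>0$. In particular, it is regular at $\xi=0$.

\begin{proof}[Proof of Theorem~\ref{T:OUT}]
\emph{Step 1. Global existence for $\e=0$.} We start from $W(1)=D(1)\in I$ and $\La(1)=1-W(1)>\frac12$. While $\La>\frac12$, the equation $\dot W=W(\La-W)$ keeps $W\ge\frac13$. At a first point $z>1$ with $\La=\frac12$, formula \eqref{E:HALF} would give $P<0$, and so $\dot\La>0$. This is impossible. Hence $\La>\frac12$ and $W\ge\frac13$ as long as the solution exists.

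The equation $\dot D=-qD$ keeps $D$, and thus $E$, positive. Also
\begin{equation}\label{E:LFAR}
\La=1+\frac{2(W-E)}{z^2-1},\qquad z\frac{dW}{dz}=W\Big(1-\frac W\La\Big)\le W .
\end{equation}
So $W\le z$ and $\La\le1+2z/(z^2-1)$, and the solution exists for all $z>1$. For $z\ge2$, \eqref{E:LFAR} gives $\dot W\le W(1-W/3)$. As $W(2)\le2$, we conclude that $W\le3$.

\emph{Step 2. Limits for $\e=0$.} The bounds $W\ge\frac13$ and $\La>\frac12$ give
\[
-z\frac{d\log D}{dz}=\frac q\La=1-\frac{1-2W}\La\ge\frac13 .
\]
Hence $D=O(z^{-1/3})$, and $\La-1=O(z^{-1/3})$ by \eqref{E:LFAR}. From \eqref{E:NEWT} we compute
\[
\frac d{dz}\Big(\frac vW\Big)=\frac{1-\La}\La,\qquad
z\frac{d\log E}{dz}=\frac{(\La-1)+2(1-W)}\La .
\]
The first identity gives $v=O(z^{2/3})$, that is, $1-W=O(z^{-1/3})$. The second then shows that $E$ has a finite positive limit. Now \eqref{E:LFAR} improves to $\La-1=O(z^{-2})$, and the first identity shows that $v$ has a finite limit.

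Thus $(v,E)$ tends to a regular point of \eqref{E:XI} at $\xi=0$, where $W=\La=1$ and $E>0$. It continues analytically to some interval $[-\xi_0,0]$ on which $W,\La,E>0$.

\emph{Step 3. Small $\e$.} Solutions of LP type depend continuously on $(W_*,\e)$. This follows from Lemma~\ref{L:BB} near $z=1$, and from the regular system \eqref{E:XI} afterwards. So each point $(W_*,0)$ has a neighbourhood on which the theorem holds, for some $\xi_0$ and $C$. Finitely many such neighbourhoods cover $I\times\{0\}$.
\end{proof}

\section{Causal structure of the self-similar spacetime}\label{S:CAUSAL}

Join the solutions of Theorems~\ref{T:IN} and~\ref{T:OUT}. For $-\xi_0\le\xi\le\infty$, the functions $W$ and $\La$ are bounded above and below by positive constants, and $v$ is bounded, uniformly in $\e$. Fix $\e>0$ so small that
\[
c<\xi_0\qquad\text{and}\qquad \inf(W-c|v|)>0 .
\]
Then $\Delta$ is also bounded above and below by positive constants. Put $t:=-r\xi$ and
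\[
\M_\e:=\{(t,x)\in\mathbb R\times\mathbb R^3:\ t<\xi_0|x|\},\qquad r=|x|,\qquad \OO=(0,0).
\]

\begin{proof}[Proof of Theorem~\ref{T:SS}]
Since $(dr\wedge d\xi)(U,N)=c(1+\e)\La/(r\Delta)\ne0$, formula \eqref{E:ANSATZ} defines an analytic Lorentzian metric and an analytic fluid on $\M_\e\cap\{r>0\}$. Near the axis we use the coordinates $(t,r)$, in which $z=-r/t$ and
\[
\sqrt\Delta\,U=c(1-W+\La)\pa_t-cv\,\pa_r,\qquad
\sqrt\Delta\,N=\frac{\La-W-\e}z\,\pa_t+(W+\e)\pa_r .
\]
The functions $D,W,\La,\Delta$ and $v/z$ are analytic in $z^2$. Both $\La-W-\e$ and $g^{rr}-1=-4\e EW/\Delta$ vanish at $z=0$. Therefore $g^{tt}$, $g^{tr}/r$, $(g^{rr}-1)/r^2$, $U^t$, $U^r/r$ and $\rho=4\e D/(t^2\Delta)$ are analytic in $(t,r^2)$. Moreover, $g^{tt}<0$ on the axis. So the fields are analytic in $(t,x)$, and $g$ is Lorentzian, on all of $\M_\e$.

By Proposition~\ref{P:RED}, the equations \eqref{E:EE} hold for $0<z<1$. By analyticity they hold everywhere. The components of $g$ in the coordinates $(t,x)$ are homogeneous of degree zero, so $K=t\pa_t+x^i\pa_i$ satisfies $\mathcal L_Kg=2g$. The trace of \eqref{E:EE} gives
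\[
\mathcal R=(1-3\e)\rho=\frac{4\e(1-3\e)(D+E)}{\Delta\,(t^2+r^2)},\qquad D=\xi^2E .
\]
Since $D+E$ is bounded below by a positive constant, $\mathcal R\to\infty$ at $\OO$.

The outgoing radial null geodesics, or \emph{outgoing rays}, are the integral curves of $U+N$. Along them $r$ increases, and by \eqref{E:ANSATZ}
\begin{equation}\label{E:RAY}
r\frac{d\xi}{dr}=-(\xi+c)\,\Theta(\xi),\qquad \Theta:=\frac\La{W+\e-cv}.
\end{equation}
Thus $\xi\equiv-c$, that is $t=cr$ with $0<r<\infty$, is an outgoing ray. By \eqref{E:G}, $r$ is a concave function of its affine parameter. So the ray leaves $\OO$ at a finite affine time and is future complete.
\end{proof}

We also need a retarded time. On the outgoing ray that passes through $r=1$ at time $t$, put $u:=t-c$. This function is smooth on $\{r>0,\ t\le cr\}$, and $\{u=0\}=\{t=cr\}$.

\begin{lemma}\label{L:CONES}
Each level set of $u$ with $u<0$ is the future light cone of a point $(t_0,0)$ on the axis. The map $u\mapsto t_0$ is an increasing bijection of $(-\infty,0)$.
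\end{lemma}

\begin{proof}
The function $\Theta$ is bounded above and below by positive constants, and $\Theta=1+O(z)$ as $z\to0$. By \eqref{E:RAY}, a ray in $\{\xi>-c\}$ exists for all $r>0$, and $\xi$ decreases along it from $\infty$ to $-c$. Hence all such rays are dilates of one another. Along each of them, $dt/dr=(\Theta-1)\xi+c\Theta$ is bounded, so $t$ has a limit $t_0\le0$ as $r\to0$. If $t_0$ were zero, $\xi=-t/r$ would stay bounded. So $t_0<0$. By dilation, each $t_0<0$ occurs exactly once. Monotonicity holds because distinct rays do not meet.
\end{proof}

\section{Asymptotic flattening}\label{S:FLAT}

\subsection{The equations in Bondi coordinates}

In the coordinates $(u,r)$ the self-similar metric takes the form
\[
g=-e^{2\phi}\mu\,du^2-2e^\phi\,du\,dr+r^2\gamma,\qquad \mu=1-\frac{2m}r .
\]
Consider any metric of this form. The vectors $L=\pa_r$ and $\Lb=e^{-\phi}\pa_u-\frac\mu2\pa_r$ are null, with $g(L,\Lb)=-1$ and $\nabla r=\frac\mu2L-\Lb$. Define a one-form $\omega$ by $\nabla_XL=\omega(X)L$, so that $\nabla_X\Lb=-\omega(X)\Lb$. Computing $[L,\Lb]$ gives
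\[
\omega(L)=\pa_r\phi,\qquad \omega(\Lb)=\tfrac12(\pa_r\mu+\mu\,\pa_r\phi).
\]
Describe the fluid velocity by a function $\chi$:
\[
U=\tfrac1{\sqrt2}(e^\chi L+e^{-\chi}\Lb),\qquad N=\tfrac1{\sqrt2}(e^\chi L-e^{-\chi}\Lb).
\]
By \eqref{E:G}, the Einstein equations $S(L,L)=S(L,\Lb)=0$ are equivalent to
\begin{equation}\label{E:HYP}
\pa_r\phi=\frac{1+\e}4\,r\rho e^{-2\chi},\qquad
\pa_rm=\frac{r^2\rho}8\big((1+\e)\mu e^{-2\chi}+2(1-\e)\big).
\end{equation}
When they hold,
\begin{equation}\label{E:OMEGA}
\omega(L)=\frac{1+\e}4\,r\rho e^{-2\chi},\qquad \omega(\Lb)=\frac m{r^2}-\frac{1-\e}4\,r\rho .
\end{equation}
Since $\alpha=U\chi+\omega(U)$ and $\beta=N\chi+\omega(N)$, the Euler equations \eqref{E:EULER} are equivalent to
\[
Z_\pm(c\ell\pm\chi)=\mp\omega(Z_\pm)-\frac{2c}r\,Ur,\qquad Z_\pm:=U\pm cN .
\]
Here $Z_\pm u=(1\mp c)e^{-\chi-\phi}/\sqrt2>0$. We now set
\[
s:=\log r,\qquad f_\pm:=\frac c{1+\e}\log(r^4\rho)\pm\chi,\qquad f:=(f_+,f_-).
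\]
After dividing by $Z_\pm u$, we arrive at the reduced system
\begin{equation}\label{E:PDE}
\pa_uf_\pm+a_\pm\pa_sf_\pm=b_\pm,\qquad \pa_s(\phi,m)=e^{-s}\Phi(e^{-s},f,m).
\end{equation}
The second equation is \eqref{E:HYP}. The coefficients of the first are
\[
a_\pm=\frac{Z_\pm r}{r\,Z_\pm u},\qquad
b_\pm=\frac1{Z_\pm u}\Big(\mp\omega(Z_\pm)-\frac{2c}r\,Ur+\frac{4c}{(1+\e)r}Z_\pm r\Big),
\]
with $\omega$ given by \eqref{E:OMEGA}. We use only two features of this system. First, $a_\pm$ and $b_\pm$ are smooth functions of $(e^{-s},f,\phi,m)\in[0,1]\times\mathbb R^4$. Second, $\Phi$ is smooth, and affine in $m$.

\subsection{Solving backwards from the Cauchy horizon}

A tilde denotes the self-similar solution, which solves \eqref{E:PDE} for $u\le0$. Fix a smooth function $f^0:[0,\infty)\to\mathbb R^2$ that equals $\tilde f(0,\cdot)$ on $[0,3]$ and is constant for large $s$.

\begin{proposition}\label{P:FLAT}
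For some $\delta>0$, the system \eqref{E:PDE} has a smooth solution on $\{-\delta\le u\le0,\ s\ge0\}$ that equals the self-similar solution for $s\le2$ and has $f(0,\cdot)=f^0$. The functions $f,\phi,m$ and all their $s$-derivatives are bounded. The corresponding fields solve \eqref{E:EE}.
\end{proposition}

\begin{proof}
\emph{Step 1. The iteration map.} Let $\|\cdot\|_j$ be the $C^j$ norm in $s\in[0,\infty)$ at fixed $u$. Fix $\lambda\ge1$ larger than $|\tilde a_\pm|$ on $[-1,0]\times[0,3]$. Take $\delta\le1/\lambda$, and put
\[
\mathcal D=\{-\delta\le u\le0,\ 0\le s\le3+\lambda u\},\qquad R=\|f^0\|_1+1 .
\]
Let $\mathcal X$ be the set of smooth $f$ on the strip that have bounded $s$-derivatives of all orders, equal $\tilde f$ on $\mathcal D$, and satisfy $\|f\|_1\le R$ for every $u$. For small $\delta$ it contains $f^0(s)+\eta(s)(\tilde f(u,s)-\tilde f(0,s))$, where $\eta$ is a compactly supported cut-off equal to $1$ on $[0,3]$.

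Given $f\in\mathcal X$, solve the second equation of \eqref{E:PDE} with $(\phi,m)=(\tilde\phi,\tilde m)$ at $s=0$. This defines coefficients $a[f]$ and $b[f]$, which equal the self-similar ones on $\mathcal D$. The weight $e^{-s}$ is integrable and $\Phi$ is affine in $m$. So Gr\"onwall's inequality bounds $\phi$ and $m$, and shows that they depend on $f$ in a Lipschitz way in $\|\cdot\|_0$. With the chain rule we get, for $f,f^*\in\mathcal X$ and $j\ge1$,
\begin{equation}\label{E:COEF}
\|(a,b)[f]\|_j\le C_j\big(1+\|f\|_j\big),\qquad
\|(a,b)[f]-(a,b)[f^*]\|_0\le C\|f-f^*\|_0 .
\end{equation}
Here $C$ and $C_1$ depend only on $R$, and $C_j$ depends only on $R$ and a bound for $\|f\|_{j-1}$.

Define $\hat f$ by the linear problem
\begin{equation}\label{E:LIN}
\pa_u\hat f_\pm+a_\pm[f]\,\pa_s\hat f_\pm=b_\pm[f],\qquad \hat f(0,\cdot)=f^0 .
\end{equation}
For small $\delta$, a characteristic through a point with $s\ge1$ reaches $u=0$ within $s\ge0$. This determines $\hat f$ for $s\ge1$. If the point lies in $\mathcal D$, then the characteristic stays in $\mathcal D$ as $u$ increases, by the choice of $\lambda$. So $\hat f=\tilde f$ on $\mathcal D\cap\{s\ge1\}$, and we extend $\hat f$ smoothly by $\tilde f$ for $s\le1$.

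\emph{Step 2. Convergence.} Integrating \eqref{E:LIN} and its $s$-derivatives along characteristics shows that all $s$-derivatives of $\hat f$ are bounded, and that $\|\hat f\|_1\le e^{C\delta}(\|f^0\|_1+C\delta)$. So $\hat f\in\mathcal X$ for small $\delta$. Subtracting two copies of \eqref{E:LIN} and using \eqref{E:COEF} gives
\[
\sup_u\|\hat f-\hat f^*\|_0\le C\delta\,\sup_u\|f-f^*\|_0 .
\]
Fix $\delta$ with $C\delta<1$. Then the iterates $f^{(n)}$ of the map $f\mapsto\hat f$ converge uniformly.

Let $j\ge2$, and suppose that $\|f^{(n)}\|_{j-1}$ is bounded uniformly in $n$ and $u$. Differentiating \eqref{E:LIN} $j$ times and using \eqref{E:COEF}, we obtain
\[
\|f^{(n+1)}(u)\|_j\le C_j'+C_j'\int_u^0\big(\|f^{(n)}\|_j+\|f^{(n+1)}\|_j\big)\,du' .
\]
Gr\"onwall's inequality, applied to $\max_{i\le n}\|f^{(i)}(u)\|_j$, bounds this quantity uniformly in $n$. By induction and interpolation, all $s$-derivatives of the iterates converge uniformly. The limit solves \eqref{E:PDE}, and the equations then give smoothness in $u$.

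\emph{Step 3. The remaining Einstein equations.} The Euler equations hold, and $S(L,L)=S(L,\Lb)=0$. So $S^{ab}=\sigma L^aL^b$ for some function $\sigma$, and \eqref{E:BIANCHI} becomes
\[
\nabla_a(r^2\sigma L^aL^b)=2rS_\perp\nabla^br .
\]
The left-hand side is a multiple of $L$, while $g(\nabla r,L)=1$. Hence $S_\perp=0$. What remains is a homogeneous linear ODE for $\sigma$ along $L$. Since $\sigma=0$ for $s\le2$, it vanishes identically.
\end{proof}

\subsection{Proof of Theorem~\ref{T:NS}}\label{SS:NAKED}

We use the following standard fact~\cite[Section 6.6]{HE}. If $\HH$ is closed and achronal, then the interior of its future domain of dependence $D^+(\HH)$ is globally hyperbolic, and $J^-(Q)\cap J^+(\HH)$ is compact for every $Q$ in that interior.

Glue the solution of Proposition~\ref{P:FLAT} to the self-similar solution in $r\le1$. The result is smooth, because the two agree for $1\le r\le e^2$. Halve $\delta$, and put
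\[
\M=\{-\delta\le u<0\},\qquad \HH=\{u=-\delta\}.
\]
By Lemma~\ref{L:CONES}, $\HH$ is a light cone with a regular vertex, and the solution is smooth in a neighbourhood of it.

\emph{Step 1. Asymptotic flatness.} Since $f$ is bounded, $\chi$ is bounded and $\rho$ is comparable to $r^{-4}$ for $r\ge1$. By \eqref{E:HYP},
\[
m=m_\infty(u)+O(r^{-1}),\qquad \phi=\phi_\infty(u)+O(r^{-2}),
\]
and these bounds persist under $r\pa_r$-derivatives. After the change of variable $d\hat u=e^{\phi_\infty}du$, the coefficients of $\bar g$ differ from those of $-d\hat u^2-2\,d\hat u\,dr$ by $O(r^{-1})$. So the outgoing cones are asymptotically flat, with finite mass. Their geodesic generator is $L'=e^{-\phi}L$, and so they are future complete. The solution is smooth up to $\{u=0,\ r>0\}$, whose generators run from $\OO$ to $r=\infty$.

\emph{Step 2. $\M$ is a globally hyperbolic development of $\HH$.} By \eqref{E:HYP}, $\phi$ increases with $r$, so it is bounded above on $\M$. The function $\mu$ is bounded too. Fix $C$ with $\frac12e^\phi|\mu|\le C$. The radial part of a future causal vector is a nonnegative combination of $L$ and $\Lb$. Hence $u$ and $r+Cu$ are nondecreasing along future causal curves. Moreover $u$ increases strictly along timelike curves, so $\HH$ is achronal.

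Consider a causal curve on which $r$ is bounded and $u$ stays in a compact subset of $[-\delta,0)$. Then $u$ and $r$ have bounded variation and converge. If $r\to0$, the curve converges to a point of the axis. Otherwise causality bounds its angular speed by a multiple of $|du|+|dr|$. In both cases the curve has an endpoint.

Two conclusions follow. Every past-inextendible causal curve from a point of $\M$ meets $\HH$, so $\M=D^+(\HH)$. And along every future-inextendible causal curve in $\M$, either $u\to0$ or $r\to\infty$.

\emph{Step 3. Maximality.} Suppose that $\M$ is a proper subset of another development $\M'=D^+(\HH)$ with a $C^2$ metric, not necessarily symmetric. A timelike curve from $\HH$ to a point of $\M'\setminus\M$ has a first point $Q$ outside $\M$. Its portion before $Q$ is future-inextendible in $\M$, and the causal past of that portion lies in the compact set $J^-(Q)\cap J^+(\HH)$.

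If $u\to0$ along the curve, this past contains the whole axis of $\M$, by Lemma~\ref{L:CONES}. The scalar curvature is unbounded there, which contradicts compactness. If $r\to\infty$, follow the ingoing radial null geodesics from the curve back to $\HH$. They satisfy $|dr/du|\le C$, so they end in an unbounded subset of the closed set $\HH$. This again contradicts compactness. Hence $\M$ is maximal.

\emph{Step 4. Incompleteness of future null infinity.} The ingoing null vector with $g(L',\Lb')=-2$ is $\Lb'=2e^\phi\Lb$. The geodesic with this initial tangent, starting on $\HH$ at any $r\ge1+C\delta$, stays in $r\ge1$ until it leaves $\M$ at $u=0$. Write its tangent as $e^\psi\Lb$, and let $\tau$ be its affine parameter. The geodesic equation gives
\[
\frac{d\psi}{du}=e^\phi\,\omega(\Lb),\qquad \frac{d\tau}{du}=e^{\phi-\psi},\qquad \psi|_{u=-\delta}=\phi+\log2 .
\]
On $r\ge1$ the function $\phi$ is bounded, and so is $\omega(\Lb)$, by \eqref{E:OMEGA}. Hence $\psi$ is bounded. The affine length is therefore at most a constant times $\delta$, whatever the starting radius. This proves Theorem~\ref{T:NS}.\qed

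\begin{remark}
Every admissible $f^0$ gives a naked singularity. One can also arrange that $2m<r$ throughout $\M$. Indeed, \eqref{E:HYP} gives $\pa_r(r\mu e^\phi)=e^\phi(1-\frac{1-\e}2r^2\rho)$. The self-similar solution has $\mu>0$ and $r^2\rho=O(\e)$. So it suffices to choose $f^0$ with $r^2\rho\le1$, and then $\delta$ so small that $r^2\rho<2$ on the strip.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBM} H. Bondi, M. G. J. van der Burg, A. W. K. Metzner, Gravitational waves in general relativity VII. \emph{Proc. Roy. Soc. A} 269 (1962), 21--52.
\bibitem{CT} M. E. Cahill, A. H. Taub, Spherically symmetric similarity solutions of the Einstein field equations for a perfect fluid. \emph{Comm. Math. Phys.} 21 (1971), 1--40.
\bibitem{Ch84} D. Christodoulou, Violation of cosmic censorship in the gravitational collapse of a dust cloud. \emph{Comm. Math. Phys.} 93 (1984), 171--195.
\bibitem{Ch94} D. Christodoulou, Examples of naked singularity formation in the gravitational collapse of a scalar field. \emph{Ann. of Math.} 140 (1994), 607--653.
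\bibitem{CP} C. R. Clark, G. L. Pimentel, A guide to the critical collapse of a perfect fluid. arXiv:2612.11898.
\bibitem{FH} T. Foglizzo, R. N. Henriksen, General relativistic collapse of homothetic ideal gas spheres and planes. \emph{Phys. Rev. D} 48 (1993), 4645.
\bibitem{GNU} M. Goliath, U. S. Nilsson, C. Uggla, Timelike self-similar spherically symmetric perfect-fluid models. \emph{Class. Quantum Grav.} 15 (1998), 2841.
\bibitem{GHJN} Y. Guo, M. Had\v zi\'c, J. Jang, Larson--Penston self-similar gravitational collapse. \emph{Comm. Math. Phys.} 386 (2021), 1551--1601.
\bibitem{GHJ} Y. Guo, M. Had\v zi\'c, J. Jang, Naked singularities in the Einstein--Euler system. \emph{Ann. PDE} 9 (2023), Paper No.~4; arXiv:2112.10826.
\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Nonlinear stability of the Larson--Penston collapse. arXiv:2509.12435.
\bibitem{HE} S. W. Hawking, G. F. R. Ellis, \emph{The large scale structure of space-time}. Cambridge University Press, 1973.
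\bibitem{Hu} C. Hunter, The collapse of unstable isothermal spheres. \emph{Astrophys. J.} 218 (1977), 834--845.
\bibitem{La} R. B. Larson, Numerical calculations of the dynamics of a collapsing proto-star. \emph{Mon. Not. R. Astr. Soc.} 145 (1969), 271--295.
\bibitem{LLZ} J. Li, T. Li, X.-P. Zhu, Instability of naked singularities of perfect fluid under $C^{1,\alpha}$ gravitational perturbations. arXiv:2609.23357.
\bibitem{OP} A. Ori, T. Piran, Naked singularities and other features of self-similar general-relativistic gravitational collapse. \emph{Phys. Rev. D} 42 (1990), 1068--1090.
\bibitem{Pe} R. Penrose, Gravitational collapse: the role of general relativity. \emph{Riv. Nuovo Cim.} 1 (1969), 252--276.
\bibitem{Pen} M. V. Penston, Dynamics of self-gravitating gaseous spheres III. \emph{Mon. Not. R. Astr. Soc.} 144 (1969), 425--448.
\bibitem{RS} I. Rodnianski, Y. Shlapentokh-Rothman, Naked singularities for the Einstein vacuum equations: the exterior solution. \emph{Ann. of Math.} 198 (2023), 231--391; arXiv:1912.08478.
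\bibitem{Sa} E. Sandine, Hunter self-similar implosion profiles for the gravitational Euler--Poisson system. arXiv:2310.18870.
\bibitem{WS} A. Whitworth, D. Summers, Self-similar condensation of spherically symmetric self-gravitating isothermal gas clouds. \emph{Mon. Not. R. Astr. Soc.} 214 (1985), 1--25.
\end{thebibliography}

\end{document}
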